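\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\Ss}{{\mathfrak S}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The local-global principle for ternary forms]{Vanishing cycles and the
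  local-global principle for ternary quadratic forms over $\FF_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $q$ be odd, and let $Q$ be a definite ternary quadratic form over
  $\FF_q[t]$ of determinant $\Delta$ and squarefree level. We give a formula
  for the number of representations by $Q$ of a squarefree polynomial $f$ prime
  to $\Delta$. It is uniform in $Q$, and its error term approaches the square
  root of the main term as $q$ grows. In particular, if
  $q\ge 2^{24/\varepsilon}$ then every such $f$ that is locally represented and
  satisfies $\deg\Delta\le(1-\varepsilon)\deg f-6$ is represented by $Q$. This
  range is optimal up to $\varepsilon$.
\end{abstract}

\maketitle

A definite ternary quadratic form represents all sufficiently large squarefree
numbers that it represents locally. Over the integers this is a theorem of Duke
and Schulze-Pillot \cite{DS}; an analogue for polynomials over finite fields is
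due to Altu\u g and Tsimerman \cite{AT}. Our aim is to find out what
``sufficiently large'' means in terms of the determinant $\Delta$ of the form.
One expects about $(|f|/|\Delta|)^{1/2}$ representations of $f$, so the best
range one can hope for is $|f|\ge|\Delta|^{1+\varepsilon}$. Over the integers
the known bounds involve much higher powers of $\Delta$ (\cite{Du}, \cite{W}).
They come from automorphic forms, and this method has not reached the expected
range even where the Riemann hypothesis is available. Over $\FF_q[t]$ the
closest result in the literature is that of El-Guindy, Masri, Papanikolas, and
Zeng \cite{EMPZ}. It concerns the forms attached to maximal quaternion orders of
prime discriminant $P$, for which $|\Delta|=|P|^2$, and it requires
$|f|\gg|\Delta|^{2+\varepsilon}$. We will obtain the exponent $1+\varepsilon$
for all definite forms of squarefree level over $\FF_q[t]$, where $q$ is fixed
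and large in terms of $\varepsilon$. The proof is geometric and makes no use of
automorphic forms.

To state the result, let $k=\FF_q$ with $q$ odd, $A=k[t]$, $K=k(t)$, and
$|f|=q^{\deg f}$. Let $Q(x)=\sum a_{ij}x_ix_j$ be a ternary form with
$a_{ij}=a_{ji}\in A$, and let $\Delta=\det(a_{ij})$. It is \emph{definite} if it
is anisotropic over $K_\infty=k((1/t))$. We say that it has \emph{squarefree
level} if for every prime $v\mid\Delta$ it is equivalent over the completion
$A_v$ to one of the forms
\begin{equation}\label{kinds}
  a_1x_1^2+a_2x_2^2+\pi a_3x_3^2\quad\text{(first kind)},\qquad
  \pi(a_1x_1^2+a_2x_2^2)+a_3x_3^2\quad\text{(second kind)},
\end{equation}
where $\pi$ is a uniformizer and the $a_i$ are units. This holds e.g.\ whenever
$\Delta$ is squarefree. We set $\eta_v=1$ if $-a_1a_2$ is a square, and
$\eta_v=-1$ otherwise. A polynomial $f$ is \emph{locally represented} if it is a
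value of $Q$ over $K_\infty$ and over all $A_v$. Finally, we denote by $r_Q(f)$
the number of $x\in A^3$ with $Q(x)=f$.

\begin{theorem}\label{main-thm}
  Let $Q$ be definite of squarefree level. Let $f\in A$ be squarefree, prime to
  $\Delta$, and locally represented, with $\deg f>\deg\Delta$. Then
  \[ \left|\,r_Q(f)-(q^2-1)\,h\prod_{v\mid\Delta}
       \frac{\ord_v\Delta}{|v|+\eta_v}\,\right|
     \le 2^{5\deg f+10}\;q^{9/4}\left(\frac{|f|}{|\Delta|}\right)^{1/4}, \]
  where $h$ is the class number of the integral closure of $A$ in
  $K(\sqrt{-f\Delta})$.
\end{theorem}

\begin{corollary}[Local-global principle]\label{main-cor}
  Let $0<\varepsilon<1$ and $q\ge 2^{24/\varepsilon}$. Then a definite ternary
  form of squarefree level represents every locally represented squarefree
  polynomial $f$ prime to $\Delta$ such that
  \[ \deg\Delta\le(1-\varepsilon)\deg f-6. \]
\end{corollary}

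For every $q$ there are infinitely many forms for which the conclusion fails in
degree $\deg\Delta-1$ (see example \ref{sharp}). Note that the factor
$2^{5\deg f}=|f|^{5/\log_2q}$ in the theorem is harmless only if $q$ is large.
We prove no local-global principle for small $q$, nor for arbitrary levels or
arbitrary $f$.

Let us explain the idea of the proof. The solutions of $Q(x)=f$ are the
$k$-points of an affine variety $V$ whose dimension is about
$d=\frac12(\deg f-\deg\Delta)$. The Betti numbers of $V$ grow at most
exponentially in $\deg f$. So for large $q$ it is enough to understand the
compactly supported cohomology of $V$ above the middle degree. This is the
strategy that Sawin applied to sums over short intervals and progressions
(\cite{S1}, \cite{S2}); see \cite{ST} for an earlier cohomological approach to a
problem of Linnik type. As in Sawin's work we put $V$ into a family and use
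vanishing cycles: we keep $Q$ fixed, move $f$, and show that the cohomology in
high degrees forms local systems. These can then be recognized from a mean square
over $f$, in the spirit of Hooley's method of moments \cite{H}. The mean square
is easily estimated by the circle method.

The difficulty is that $V$ is very singular at infinity. The points at infinity
are the isotropic vectors of $Q$ over $\bar k[t]$, and singularities appear as
soon as such a vector has a few zeros. However, as in the theorem of Grinberg,
Kazhdan, and Drinfeld on formal arcs (\cite{GK}, \cite{Dr}), the singularity is
governed by what happens near these zeros. We will see that it does not change
with $f$ as long as there are at most $d+1$ zeros.

The remaining isotropic vectors are a more serious problem. Consider e.g.\ the
form $x_1^2-\nu x_2^2+Px_3^2$ with a non-square $\nu\in k$. The polynomial
multiples of $(\sqrt\nu,1,0)$ form a linear space at infinity of dimension
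$\frac12\deg f$, which may be far bigger than the dimension of $V$ itself. In
general there are finitely many such linear spaces, one for each sufficiently
negative section of the conic bundle $Q=0$. They do not depend on $f$, and we
remove each of them by a weighted blow-up. On the exceptional divisors the
deformation argument applies again, and in the end the vanishing cycles are
confined to a set of dimension at most one.

This geometry is the subject of section \ref{sec-geometry}. In section
\ref{sec-formula} we estimate the mean square and deduce theorem \ref{main-thm}
and corollary \ref{main-cor}. Section \ref{sec-examples} shows that the range is
optimal. Two lemmas of a more formal nature, one on deformations and one on
weights, are postponed to the appendix.

\section{The variety of solutions}\label{sec-geometry}

It is convenient to treat all places of $K$ alike and to make the equation
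homogeneous. We will therefore work with vector bundles on $\PP^1$; the reader
should think of the form $F$ below as $Q(x)-fz^2$.

\begin{definition}\label{datum}
  A \emph{quadric datum} over $k$ consists of an exact sequence of vector
  bundles
  \[ 0\to E\to\tilde E\xrightarrow{\,z\,}\OO\to0 \]
  on $\PP^1$ with $E$ of rank 3, a line bundle $L$ of degree $n$, and a
  quadratic form $F:\tilde E\to L$ with restriction $Q=F|_E$, such that
  \begin{enumerate}
  \item[(a)] $\det F$ and $\det Q$ are non-zero and have only simple zeros,
  \item[(b)] the number $\delta$ of zeros of $\det Q$ over $\bar k$ satisfies
    $1\le\delta\le n$,
  \item[(c)] $E\cong\OO(n_1)\oplus\OO(n_2)\oplus\OO(n_3)$ with all $n_i\le n/2$.
  \end{enumerate}
  We set $d:=\deg E-n$ and $\langle s,s'\rangle:=F(s+s')-F(s)-F(s')$.
\end{definition}

As $\det Q$ is a section of $L^3\otimes(\det E)^{-2}$, we have
$d=\frac12(n-\delta)\ge0$. In the same way we see that $\det F$ has $n+\delta$
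zeros. Condition (c) implies $n_i\ge d$. In particular $H^1(E)=0$ and
$h^0(E)=n+d+3$.

For $u\in H^0(L)$ let $F_u=F-uz^2$. Let $U$ be the open subset of the affine
space $H^0(L)$ on which $F_u$ satisfies (a); it contains $0$. Note that $z(s)$ is
a constant for every global section $s$ of $\tilde E$. We want to study the
family $p:\VV\to U$ of affine varieties
\[ V_u=\{s\in H^0(\tilde E)\;;\;z(s)=1,\ F_u(s)=0\}. \]
For the rest of this section we work over $\bar k$. A line subbundle $M\subset E$
is called \emph{isotropic} if $Q|_M=0$.

\begin{lemma}\label{normal-form}
  Let $M\subset E$ be an isotropic line subbundle. Near every point of $\PP^1$
  there are linear coordinates $(x_0,x_1,x_2,z)$ on $\tilde E$ such that $M$ is
  the $x_0$-axis and
  \[ F_u=x_0x_2-(ax_1^2+bx_1z+cz^2) \]
  for all $u$. Only $c$ depends on $u$, and for $u\in U$ both $a$ and $b^2-4ac$
  have only simple zeros.
\end{lemma}

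\begin{proof}
  Trivialize $L$, and let $e_0$ generate $M$ near the given point. If
  $\langle e_0,E\rangle$ vanished at this point, then in a basis of $E$ starting
  with $e_0$ the first row and column of the matrix of $Q$ would vanish there,
  with their common entry identically zero. Hence $\det Q$ would have a double
  zero. So there is $e_2\in E$ with $\langle e_0,e_2\rangle=1$, and we can make
  it isotropic by adding a multiple of $e_0$. Now split off the hyperbolic plane
  spanned by $e_0$ and $e_2$. As $z$ vanishes on this plane, its orthogonal
  complement does not depend on $u$, and $z$ is one of two coordinates on it.
  The last statement is condition (a).
\end{proof}

\begin{remark}\label{filtration}
  By the lemma, pairing with $M$ gives surjections from $E$ and $\tilde E$ to
  $L\otimes M^{-1}$. We denote their kernels by $M^\perp$ and $\tilde M$; they do
  not depend on $u$. The line bundle $M^\perp/M$ has degree $\deg E-n=d$. So
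  $G:=\tilde M/M$ sits in an exact sequence
  \[ 0\to\OO(d)\to G\xrightarrow{\,z\,}\OO\to0, \]
  and $h^0(G)=d+2$. For $u\in U$ the binary form induced by $F_u$ on $G$ is
  anisotropic over $\bar k(t)$, since its discriminant has a simple zero.
\end{remark}

Let $\PP$ be the space of lines in $H^0(\tilde E)$, and let
$\bar\VV\subset\PP\times U$ be given by the equation $F_u(s)=0$. It contains
$\VV$ as the open subset $z\ne0$. In each fiber the complement of $\VV$ is the
disjoint union of the linear spaces $\PP_M:=\PP(H^0(M))$, where $M$ runs over the
isotropic line subbundles. We call $M$ \emph{exceptional} if $\deg M\ge d+2$.

\begin{lemma}\label{isotropic}
  There are only finitely many exceptional subbundles. The union of the $\PP_M$
  for all other $M$ has dimension at most $d+1$.
\end{lemma}

\begin{proof}
  An isotropic line subbundle of degree $m$ is a section of the conic bundle
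  $Q=0$. By lemma \ref{normal-form} the conic bundle is smooth over $\PP^1$ along
  this section, and the normal bundle is $\sHom(M,M^\perp/M)\cong\OO(d-m)$. So
  these subbundles form a scheme of finite type of dimension at most
  $\max(d+1-m,0)$. As $m\le n/2$ and $\dim\PP_M=m$, both statements follow.
\end{proof}

\begin{construction}\label{blow-up}
  Let $M$ be exceptional. Choose a decomposition
  $H^0(\tilde E)=H_0\oplus H_1\oplus H_2$ with $H_0=H^0(M)$ and
  $H_0\oplus H_1=H^0(\tilde M)$. As $H^1(M)=H^1(G)=0$, we have $H_1\cong H^0(G)$
  and $H_2\cong H^0(L\otimes M^{-1})$. Substitute
  \[ s=s_0+ws_1+w^2s_2\qquad(s_i\in H_i,\ w\in\Aff^1) \]
  in the equation $F_u(s)=0$ and divide by $w^2$. The result is
  \begin{equation}\label{chart}
    \langle s_0,s_2\rangle+F_u(s_1+ws_2)=0.
  \end{equation}
  Let $\ZZ_M$ be the scheme of all $(s_0,s_1,s_2,w,u)$ with $u\in U$ satisfying
  (\ref{chart}), and let $\ZZ_M^\circ$ be its open subset where $s_0\ne0$ and
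  $(s_1,s_2)\ne0$. The torus $\Gm^2$ acts by
  \[ (\lambda,\rho)\cdot(s_0,s_1,s_2,w)
     =(\lambda s_0,\lambda\rho s_1,\lambda\rho^2s_2,\rho^{-1}w). \]
  On $\ZZ_M^\circ$ we cannot have $w=0$ and $s_1=0$, as (\ref{chart}) would then
  force $s_2=0$. So the action is free there. The quotient $\ZZ_M^\circ/\Gm^2$ is
  a closed subscheme of the blow-up of $\{s_0\ne0\}\times U\subset\PP\times U$
  along $\PP_M\times U$, taken with weight 1 on $H_1$ and weight 2 on $H_2$.
  Hence it is proper over $\bar\VV\cap\{s_0\ne0\}$, and isomorphic to it away
  from $\PP_M$.

  The $\PP_M$ are disjoint, so we can perform these modifications for all
  exceptional $M$ at once. We obtain a proper family $\tilde\VV\to U$ with fibers
  $\tilde V_u$, and an open immersion $j:\VV\to\tilde\VV$. The \emph{boundary}
  $\tilde\VV\setminus\VV$ is locally the zero set of one function. In the above
  chart this function is $wz'$, where $z':=z(s_1+ws_2)$. We denote by
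  $X_{M,u}\subset\tilde V_u$ the inverse image of $\PP_M$, i.e.\ the locus $w=0$.
\end{construction}

\begin{lemma}\label{finite}
  The morphism $X_{M,u}\to\PP(H_1)=\PP^{d+1}$ given by $s_1$ is finite.
\end{lemma}

\begin{proof}
  For $w=0$ equation (\ref{chart}) says that the product of the sections $s_0$ of
  $M$ and $s_2$ of $L\otimes M^{-1}$ is $-F_u(s_1)$. This is a non-zero section
  of $L$ by remark \ref{filtration}, so up to scalars it has only finitely many
  such factorizations. As $X_{M,u}$ is proper, the lemma follows.
\end{proof}

Now fix a prime $\ell\nmid q$ and an isomorphism $\Ql\cong\mathbb C$.

\begin{lemma}\label{acyclic}
  The fibers of $\tilde\VV\to U$ have dimension at most $d+2$. Moreover, there is
  a closed subset $\mathcal N\subset\tilde\VV$ with fibers of dimension at most 1
  such that $j_!\Ql$ is universally locally acyclic over $U$ outside
  $\mathcal N$.
\end{lemma}

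\begin{proof}
  By properness it suffices to consider the fibers over closed points. As $V_u$
  is affine and the boundary is locally given by one equation, every closed
  subset $Y\subset\tilde V_u$ satisfies
  \begin{equation}\label{cut}
    \dim Y\le1+\dim(Y\setminus V_u),
  \end{equation}
  where the empty set has dimension $-1$. The boundary of $\tilde V_u$ has
  dimension at most $d+1$ by lemmas \ref{isotropic} and \ref{finite}. This proves
  the first statement.

  Let $\mathcal N$ be the complement of the largest open set on which $j_!\Ql$ is
  universally locally acyclic. This property can be checked on a smooth cover,
  and it holds for any sheaf on a product $Z\times U$ that is pulled back from
  $Z$ (\cite{SGA4h}, Th.\ finitude, corollaire 2.16). So a point lies outside
  $\mathcal N$ if a smooth cover of $\tilde\VV$, together with its boundary, is
  \'etale locally a product with $U$ at a point above it. Such product
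  decompositions are provided by lemma \ref{trivial}, which we apply twice.

  First, a boundary point outside the $X_{M,u}$ is represented by an isotropic
  section of $E$ with at most $d+1$ zeros. Lemma \ref{trivial} (with $B_0$ a
  point) applies to the affine cone over $\bar\VV$ at this section. So the point
  is not in $\mathcal N$.

  Secondly, let $M$ be exceptional, and consider the subsheaf
  \[ M[w]+w\tilde M[w]+w^2\tilde E[w]\subset\tilde E[w] \]
  on $\PP^1\times\Aff^1$, with the quadratic form $w^{-2}F_u$ and the linear form
  $w^{-1}z$. In the notation of lemma \ref{normal-form} it is a vector bundle
  with coordinates $(x_0,x_1/w,x_2/w^2,z/w)$, and in these coordinates the two
  forms do not involve $w$. Its space of sections over each $w$ is
  $H_0\oplus wH_1\oplus w^2H_2$. So it is a family as in lemma \ref{trivial} with
  $B_0=\Aff^1$, its scheme of solutions is $\ZZ_M$, and its linear form is $z'$.
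  The fiber over $w=0$ is $M\oplus G\oplus(L\otimes M^{-1})$. At a point of
  $\ZZ_M^\circ$ with $w=z'=0$ the component $s_1$ is a non-zero section of
  $\OO(d)\subset G$. Hence the section $(s_0,s_1,s_2)$ has at most $d$ zeros, and
  lemma \ref{trivial} gives a product decomposition that respects both $w$ and
  $z'$. So $\mathcal N$ does not meet $X_{M,u}\cap\{z'=0\}$.

  The rest of $X_{M,u}$ is affine by lemma \ref{finite}. The proper set
  $\mathcal N\cap X_{M,u}$ is therefore finite. Thus $\mathcal N$ meets the
  boundary of $\tilde V_u$ in finitely many points, and we conclude by
  (\ref{cut}).
\end{proof}

\begin{corollary}\label{lisse}
  The sheaves $R^ip_!\Ql$ are lisse on $U$ for all $i\ge d+6$.
\end{corollary}

\begin{proof}
  We have to show that their specialization maps are isomorphisms. So pull back
  $\tilde\VV$ to a strictly henselian trait mapping to $U$, with closed point
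  $u$ and geometric generic point $u'$. Let $\Phi$ be the complex of vanishing
  cycles of $j_!\Ql$. As $\tilde\VV$ is proper, there is an exact sequence
  (\cite{SGA7}, expos\'e XIII)
  \[ H^{i-1}(\tilde V_u,\Phi)\to H^i_c(V_u,\Ql)\to H^i_c(V_{u'},\Ql)
     \to H^i(\tilde V_u,\Phi). \]
  The Milnor fibers are limits of affine varieties of dimension at most $d+2$.
  So by Artin's vanishing theorem $\Phi$ has no cohomology sheaves in degrees
  above $d+2$. By lemma \ref{acyclic} it is supported in dimension at most 1.
  Hence $H^i(\tilde V_u,\Phi)=0$ for $i>d+4$.
\end{proof}

\section{The asymptotic formula}\label{sec-formula}

We return to a quadric datum over $k$. Our next task is to compute $\#V_u(k)$ on
average over $u$. All definitions below apply equally to a finite extension $k'$
of $k$, with $q$ replaced by $q'=\#k'$.

Let $\Sigma$ be the set of places at which $\det Q$ vanishes. At $v\in\Sigma$ the
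reduction of $Q$ has rank 2; we set $\eta_v=1$ if it is a product of linear forms
over the residue field, and $\eta_v=-1$ otherwise. For $u\in U(k)$ let $C_u$ be
the double cover of $\PP^1$ defined by a square root of $\det F_u$. These curves
form a smooth proper family over $U$, with geometrically connected fibers of
genus $g=\frac12(n+\delta)-1$. Let $\chi_u$ be the quadratic character of $C_u$,
and let $P_u(T)=\det(1-T\Fr\mid H^1(C_u))$ be its $L$-function.

\begin{definition}
  The \emph{singular series} of $u\in U(k)$ is
  \[ \Ss_u(T)=\sum_{j\ge0}a_j(u)\,T^j:=
     \frac{P_u(T/q)\,(1-T^2/q)\,(1-T^2/q^2)}
          {\prod_{v\in\Sigma}\big(1+\eta_v(T/q)^{\deg v}\big)}. \]
\end{definition}

To justify the name, define for every effective divisor $R$ on $\PP^1$ the
density
\[ \sigma_R(u)=q^{-2\deg R}\cdot
   \#\{s\in H^0(\tilde E|_R)\;;\;z(s)=1,\ F_u(s)=0\}, \]
and define $\sigma^*_R(u)$ by the equations
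$\sigma_R=\sum_{R'\le R}\sigma^*_{R'}$.

\begin{lemma}\label{series}
  For $u\in U(k)$ we have $\sum_R\sigma_R^*(u)\,T^{\deg R}=\Ss_u(T)$.
\end{lemma}

\begin{proof}
  The left hand side is an Euler product. We compute its factor at $v$ in terms
  of $\tau=(T/q)^{\deg v}$, using Hensel's lemma at the smooth solutions modulo
  $v$.

  If $v\notin\Sigma$ we can write the equation as $Q(x)=c$ with
  $\ord_vc\le1$. If $c$ is a unit then $\sigma_{jv}=1+\chi_u(v)/|v|$ for all
  $j\ge1$. Otherwise $\chi_u(v)=0$, $\sigma_v=1$, and $\sigma_{jv}=1-|v|^{-2}$
  for $j\ge2$, as the vertex of the cone does not lift. In both cases the factor
  is $(1-\tau^2)/(1-\chi_u(v)\tau)$.

  If $v\in\Sigma$ we can split off a unimodular binary form $Q_2$ and write the
  equation as $Q_2(x_0,x_2)=ax_1^2+bx_1+c$ with $\ord_va=1$. If $b$ is a unit
  then $\chi_u(v)=\eta_v$ and $\sigma_{jv}=1$. Otherwise $c$ is a unit by
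  condition (a), $\chi_u(v)=0$, and $\sigma_{jv}=1-\eta_v/|v|$ for $j\ge1$. In
  both cases the factor is $(1-\tau^2)/((1-\chi_u(v)\tau)(1+\eta_v\tau))$.

  It remains to note that $\prod_v(1-\tau^2)=(1-T^2/q)(1-T^2/q^2)$.
\end{proof}

The ``major arcs'' of our problem are the closed subset $\MM\subset H^0(L)^\vee$
of linear forms that vanish on $H^0(L(-R))$ for some effective divisor $R$ of
degree at most $d$. The minor arcs are controlled by the following dimension
count.

\begin{lemma}\label{minor}
  The variety of pairs $(x,\alpha)\in H^0(E)\times H^0(L)^\vee$ such that
  $\alpha\notin\MM$ and $\alpha(\langle x,H^0(E)\rangle)=0$ has dimension at most
  $n+2$.
\end{lemma}

\begin{proof}
  We work over $\bar k$. The pairing embeds $E$ in $E^\#=\sHom(E,L)$, with
  quotient of length one at each zero of $\det Q$. For a set $S$ of such zeros
  let $E_S$ be the bundle that agrees with $E^\#$ at $S$ and with $E$ elsewhere.
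  At a point of $S$ we have $Q=Q_2(x_0,x_2)+ax_1^2$ with $Q_2$ unimodular and
  $\ord a=1$, and $E_S$ is obtained by allowing a simple pole in $x_1$. So $Q$
  maps $E_S$ to $L(S)$, and all isotropic vectors of $E_S$ lie in $E$. Together
  with condition (c) this shows that every line subbundle of $E_S$ has degree at
  most $\frac12(n+\#S)$.

  Now let $N\subset E$ be any line subbundle. Let $i$ be its degree, let $S$ be
  the set of points where it is not saturated in $E^\#$, and set $j=i+\#S$. The
  image of $E\to L\otimes N^{-1}$ has degree $n-j$, so the kernel $N^\perp$ has
  degree $d+j$. We claim that
  \begin{equation}\label{lines}
    \dim\{N\text{ with given }i,S\}\le n+1-i-j\qquad\text{if }j\ge d+1,
  \end{equation}
  provided that there are any such $N$. In fact, $N$ is determined by a non-zero
  section of $E_S(-j)$ up to scalars. Each of the three summands of $E_S(-j)$ has
  at most $\frac12(n+\#S)-j+1=\frac12(n+2-i-j)$ independent sections. This proves
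  (\ref{lines}) unless all three summands have sections, in which case
  \[ h^0(E_S(-j))=n+d+\#S-3j+3=(n+2-i-j)+(d+1-j). \]
  So (\ref{lines}) holds in this case too.

  The pairs with $x=0$ have dimension at most $n+1$. For $x\ne0$ let $N$ be the
  line subbundle containing $x$. There are two cases.

  If $H^1(N^\perp)=0$ then $\langle x,H^0(E)\rangle=H^0(L(-R))$ for a divisor $R$
  of degree $j$. So $\alpha$ lies in a space of dimension at most $j$, and
  $\alpha\notin\MM$ forces $j\ge d+1$. Choosing first $N$, then $x$, and then
  $\alpha$, we get at most $(n+1-i-j)+(i+1)+j=n+2$ parameters.

  If $H^1(N^\perp)\ne0$ then $N^\perp$ is the sum of a line bundle of degree at
  most $-2$ and a line subbundle $N'\subset E$. Its invariants satisfy
  $j'\ge i'\ge d+j+2$; in particular $i'>i$. The kernel of
  $\langle x,\cdot\,\rangle$ on $H^0(E)$ has dimension $i'+1$, so $\alpha$ lies
  in a space of dimension $(n+1)-(n+d+3)+(i'+1)=i'-d-1$. Moreover, $x$ is a
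  section of $N'^\perp$. We must have $H^1(N'^\perp)=0$, since otherwise $N$
  would be the positive summand of $N'^\perp$, and the same argument would give
  $i>i'$. So $h^0(N'^\perp)=d+j'+2$. Choosing first $N'$, then $x$, and then
  $\alpha$, we get at most
  \[ (n+1-i'-j')+(d+j'+2)+(i'-d-1)=n+2 \]
  parameters.
\end{proof}

\begin{lemma}\label{variance}
  As $k'$ runs over the finite extensions of $k$,
  \[ \frac1{\#U(k')}\sum_{u\in U(k')}
     \Big|\#V_u(k')-q'^{\,d+2}\sum_{j=0}^da_j(u)\Big|^2=O(q'^{\,d+3}), \]
  where the implied constant may depend on the quadric datum.
\end{lemma}

\begin{proof}
  Let $\psi$ be a non-trivial additive character of $k'$. For
  $\alpha\in H^0(L)^\vee(k')$ set $\Theta(\alpha)=\sum_s\psi(\alpha(F(s)))$,
  where $s$ runs over the $q'^{\,n+d+3}$ sections with $z(s)=1$. Then
  \begin{equation}\label{fourier}
    \#V_u(k')=q'^{\,-n-1}\sum_\alpha\Theta(\alpha)\,\psi(-\alpha(u)).
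  \end{equation}
  As $2d\le n$, the spaces $H^0(L(-R))$ and $H^0(L(-R'))$ span
  $H^0(L(-\gcd(R,R')))$ whenever $R$ and $R'$ have degree at most $d$. So for
  each $\alpha\in\MM$ there is a unique minimal such $R$ with
  $\alpha(H^0(L(-R)))=0$, and it is defined over $k'$. If $\deg R\le d$ then
  $H^1(E(-R))=0$ since $n_i\ge d$. Hence the sections with $z=1$ are
  equidistributed modulo $R$, and the forms $\alpha$ vanishing on $H^0(L(-R))$
  contribute $q'^{\,d+2}\sigma_R(u)$ to (\ref{fourier}). Those for which $R$ is
  minimal therefore contribute $q'^{\,d+2}\sigma^*_R(u)$. By lemma \ref{series}
  the total contribution of $\MM$ is $q'^{\,d+2}\sum_{j\le d}a_j(u)$.

  Squaring $\Theta(\alpha)$ and substituting $s'=s+x$, we see that
  $|\Theta(\alpha)|^2$ is at most $q'^{\,n+d+3}$ times the number of
  $x\in H^0(E)(k')$ with $\alpha(\langle x,H^0(E)\rangle)=0$. So by Parseval's
  identity and lemma \ref{minor} the sum over $u$ in the lemma is at most
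  \[ q'^{\,-n-1}\sum_{\alpha\notin\MM}|\Theta(\alpha)|^2
     =O(q'^{\,d+2}\cdot q'^{\,n+2}). \]
  As $U$ is a dense open subset of $\Aff^{n+1}$, this proves the lemma.
\end{proof}

Corollary \ref{lisse} now turns this average into a statement about the single
fiber $V_0$. The unspecified constant of lemma \ref{variance} disappears in the
process.

\begin{theorem}\label{count}
  For every quadric datum over $k$ we have
  \[ \big|\#V_0(k)-q^{d+2}\,\Ss_0(1)\big|\le2^{5n+10}\,q^{(d+5)/2}. \]
  If $J$ denotes the Jacobian of $C_0$, then
  \[ q^{d+2}\,\Ss_0(1)=
     \frac{(q-1)(q^2-1)\,\#J(k)}{\prod_{v\in\Sigma}(|v|+\eta_v)}. \]
\end{theorem}

\begin{proof}
  The second statement follows from the functional equation
  $P_0(1/q)=q^{-g}\#J(k)$ and from $d+2-g+\delta=3$.

  For the first one we write the $a_j$ as trace functions. Let $W$ be the
  permutation representation of the Galois group on the $\delta$ zeros of
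  $\det Q$. Let $W'$ be the anti-invariant part of the permutation representation
  on the $2\delta$ lines in the conics over these points. Then over every $k'$ we
  have
  \[ \Ss_u(T)=\frac{\det\big(1-T\Fr\mid H^1(C_u)(1)\oplus W'(1)\big)\,
       \det\big(1-T^2\Fr\mid\Ql(1)\oplus\Ql(2)\big)}
       {\det\big(1-T^2\Fr\mid W(2)\big)}. \]
  Expanding in exterior and symmetric powers, we see that $a_j$ is the trace
  function of a signed sum $\mathcal A_j$ of pure lisse sheaves on $U$ of weights
  at most $-j$. The sum $\rho_j$ of their ranks is given by
  \[ \sum_j\rho_jT^j=(1+T)^{2g+\delta}(1+T^2)^2(1-T^2)^{-\delta}. \]
  As $g\le n$ and $\delta\le n$, the value of this series at $T=\frac35$ is at
  most $2\cdot(\frac{32}5)^n$. Since $q^{-1/2}\le\frac35$ and $d\le\frac n2$, it
  follows that
  \begin{equation}\label{ranks}
    \sum_{j\le d}\rho_j+\sum_{j>d}\rho_j\,q^{(d-j)/2}
    \le\sum_j\rho_j\left(\tfrac35\right)^{j-d}\le2\cdot9^n.
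  \end{equation}

  Next, by \cite{K} theorem 12 the sum of the compactly supported Betti numbers
  of a subvariety of $\Aff^a$ defined by $b$ equations of degree at most $e$ is
  at most $3(e+2)^{a+b}$. So the Betti numbers $b_i$ of any $V_u$ satisfy
  \begin{equation}\label{betti}
    \sum_ib_i\le3\cdot4^{(n+d+3)+(n+1)}\le768\cdot32^n.
  \end{equation}
  By Deligne's theorem $R^ip_!\Ql$ is mixed of weights at most $i$ (\cite{De}
  th\'eor\`eme 3.3.1). Hence in the trace formula for $\#V_u(k')$ the degrees
  $i\le d+5$ contribute at most $\sum_{i\le d+5}b_i\,q'^{\,(d+5)/2}$. Now consider
  \[ \mathcal F=\sum_{i\ge d+6}(-1)^i\,R^ip_!\Ql-\sum_{j\le d}\mathcal A_j(-d-2).
  \]
  By corollary \ref{lisse} this is a virtual lisse sheaf on $U$. By lemma
  \ref{variance} its trace function has mean square $O(q'^{\,d+5})$. So by lemma
  \ref{weights} all its constituents of weight bigger than $d+5$ cancel, and its
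  trace at $0\in U(k)$ has absolute value at most
  $(\sum_{i\ge d+6}b_i+\sum_{j\le d}\rho_j)\,q^{(d+5)/2}$. Altogether we obtain
  \[ \big|\#V_0(k)-q^{d+2}\,\Ss_0(1)\big|\le
     \Big(\sum_ib_i+\sum_{j\le d}\rho_j\Big)q^{(d+5)/2}
     +q^{d+2}\sum_{j>d}\rho_j\,q^{-j/2}. \]
  By (\ref{ranks}) and (\ref{betti}) this is at most
  $(768\cdot32^n+2\cdot9^n)\,q^{(d+5)/2}$.
\end{proof}

It remains to translate this into the language of the introduction.

\begin{proof}[Proof of theorem \ref{main-thm}]
  We take $F=Q(x)-fz^2$ on $K^4$, and define $\tilde E\subset K^4$ and
  $L\subset K$ by their completions at all places.

  At a finite place that is not of the second kind we take $\tilde E_v=A_v^4$ and
  $L_v=A_v$. Then $\det Q=\Delta$ and $\det F=-f\Delta$ vanish to order at most
  one.

  At a place of the second kind we use the coordinates (\ref{kinds}). As $f$ is a
  locally represented unit, we have $f=a_3b^2$ for a unit $b$, and every solution
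  satisfies exactly one of the congruences $x_3\equiv\pm b$ modulo $\pi$. Choose
  a sign and substitute $x_3=\pm bz+\pi y$, so that
  \[ F=\pi\,\big(a_1x_1^2+a_2x_2^2+a_3(\pi y^2\pm2byz)\big). \]
  We take for $\tilde E_v$ the lattice with coordinates $(x_1,x_2,y,z)$, and
  $L_v=\pi A_v$. Then $\det Q$ has a simple zero at $v$, and $\det F$ is a unit.
  In both cases the sign $\eta_v$ is that of the introduction.

  At infinity let $\pi=1/t$, so that $\pi^{\deg f}f$ is a unit. The form
  $\pi^{\deg f}Q$ is anisotropic. So in a suitable basis of $K_\infty^3$ it is
  one of the forms (\ref{kinds}), with $\eta_\infty=-1$; let $\kappa\in\{1,2\}$
  be its kind. By anisotropy all solutions of $Q(x)=f$ have integral coordinates
  in this basis. So we can apply the above recipe to $\pi^{\deg f}F$ and multiply
  the resulting $L_\infty$ by $\pi^{-\deg f}$.

  If there are $\omega$ places of the second kind (including infinity), we obtain
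  $2^\omega$ triples $(\tilde E,L,F)$, and $r_Q(f)$ is the sum of their numbers
  $\#V_0(k)$. For each of them $n$ is $\deg f$ minus the sum of the degrees of
  the places of the second kind, and $\delta=1+\sum_{v\mid\Delta}\deg v$. Hence
  \begin{equation}\label{degrees}
    n+\omega\le\deg f\qquad\text{and}\qquad
    2d=n-\delta=\deg f-\deg\Delta-\kappa.
  \end{equation}
  As $d$ is an integer and $\deg f>\deg\Delta$, we have $d\ge0$. So conditions
  (a) and (b) of definition \ref{datum} hold. Condition (c) holds because $E$
  splits over $k$, and $Q$ is non-zero on each summand.

  The function field of $C_0$ is $K(\sqrt{-f\Delta})$. The place at infinity is
  ramified in it if $\kappa=1$ and inert if $\kappa=2$ (see the proof of lemma
  \ref{series}). Thus $h=\kappa\cdot\#J(k)$ (see \cite{R} chapter 14), and the
  $2^\omega$ main terms of theorem \ref{count} add up to the main term of theorem
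  \ref{main-thm}. By (\ref{degrees}) the errors add up to at most
  \[ 2^{\omega+5n+10}\,q^{(d+5)/2}
     \le2^{5\deg f+10}\,q^{(\deg f-\deg\Delta+9)/4}. \qedhere \]
\end{proof}

\begin{proof}[Proof of corollary \ref{main-cor}]
  Consider one of the quadric data just constructed. By the Riemann hypothesis
  for $C_0$ we have
  \[ \Ss_0(1)\ge(1-q^{-1/2})^{2g+2+\delta}\ge(1-q^{-1/2})^{3n}\ge2^{-n}. \]
  So in theorem \ref{count} the error divided by the main term is at most
  $2^{6n+10}q^{(1-d)/2}$. By (\ref{degrees}) and the assumption on $\Delta$ we
  have $d\ge\frac\varepsilon2\deg f+2$, and hence
  \[ q^{(d-1)/2}\ge q^{\varepsilon\deg f/4}\,q^{1/2}\ge2^{6\deg f+12}. \]
  As $n\le\deg f$, the error is at most a quarter of the main term. So $V_0(k)$
  is not empty.
\end{proof}

\section{Examples}\label{sec-examples}

In both examples $\nu\in k$ is a non-square, $P$ is a monic prime of odd degree,
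and
\[ Q=x_1^2-\nu x_2^2+Px_3^2. \]
The degree of $Q(x)$ is the maximum of the degrees of its three terms. So $Q$ is
definite. It has determinant $-\nu P$, and $\eta_P=-1$. Every polynomial of even
degree that is prime to $P$ is locally represented: at $P$ and at infinity it is
a value of $x_1^2-\nu x_2^2$, and at all other places $Q$ contains a hyperbolic
plane.

\begin{example}[Optimality of the range]\label{sharp}
  Assume that $\deg P\ge5$, and let $f$ be the product of $t$ and a prime of
  degree $\deg P-2$. Then $f$ is squarefree, prime to $P$, and locally
  represented. As $\deg f=\deg P-1$, any representation must have $x_3=0$. But
  $t$ divides every non-zero value of $x_1^2-\nu x_2^2$ to an even power. So $f$
  is not represented. Hence the factor $1-\varepsilon$ in corollary
  \ref{main-cor} cannot be replaced by a number bigger than 1, however large $q$
  is.
\end{example}

\begin{example}[Norms in a short quadratic sequence]
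  Now let $f$ be squarefree, prime to $P$, and of even degree $n>\deg P$. There
  is just one quadric datum, with $E=\OO(\frac n2)^2\oplus\OO(d)$ and
  $d=\frac12(n-\deg P-1)$. If $\deg P\ge3$, the two subbundles spanned by
  $(\pm\sqrt\nu,1,0)$ are exceptional. For each of them the divisor $X_{M,0}$
  parametrizes a point $(x_3:z)\in\PP^{d+1}$ together with a factor of degree
  $\frac n2$ of $fz^2-Px_3^2$, regarded as a section of $\OO(n)$.

  Let $r_2$ count the representations by $x_1^2-\nu x_2^2$. Then theorem
  \ref{count} reads
  \[ \left|\,\sum_{\deg x\le d}r_2(f-Px^2)-\frac{(q^2-1)\,h}{|P|-1}\,\right|
     \le2^{5n+10}\,q^{(d+5)/2}, \]
  where $h$ is the class number of $A[\sqrt{\nu Pf}]$. If
  $q\ge2^{24/\varepsilon}$ and $d\ge\frac\varepsilon2n+3$, corollary
  \ref{main-cor} shows that one of the polynomials $f-Px^2$ is a norm from
  $\FF_{q^2}[t]$, although there may be only about $|f|^{\varepsilon/2}$ of them.
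\end{example}

\appendix

\section{Two technical lemmas}

The first lemma provides the product decompositions used in lemma \ref{acyclic}.
We work over $\bar k$ and keep the notation of section \ref{sec-geometry}.

\begin{lemma}\label{trivial}
  Let $B=B_0\times U$ for a smooth variety $B_0$. Consider a vector bundle on
  $\PP^1\times B$ with a linear form $z$ and an $L$-valued quadratic form $F$.
  Assume that locally on $\PP^1$ these are isomorphic to the pull-back of the
  family $(\tilde E,z,F_u)_{u\in U}$. Let $\ZZ\to B$ be the scheme of fiberwise
  global sections $s$ with $F(s)=0$, and let $Z$ be its fiber over a closed point
  $\beta$. Let $y\in Z$ be a non-zero section with $z(y)=0$ that has at most
  $d+1$ zeros, counted with multiplicities.

  Then $(\ZZ,y)$ and $(Z\times B,(y,\beta))$ have a common \'etale neighborhood
  that is compatible with the maps to $B$ and with the functions $z$.
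\end{lemma}

\begin{proof}
  Let $M$ be the isotropic line subbundle spanned by $y$ in the fiber over
  $\beta$, and let $M^\perp$ be its orthogonal complement in the kernel of $z$.
  Lemma \ref{normal-form} is local on $\PP^1$, so it applies to this fiber. As
  the numbers $n$ and $\delta$ are unchanged, $M^\perp/M$ has degree $d$. If $H$
  is the divisor of zeros of $y$, then $M^\perp(-H)$ is an extension of
  $\OO(d-\deg H)$ by $\OO$. Hence
  \begin{equation}\label{unobstructed}
    H^1(M^\perp(-H))=0.
  \end{equation}
  Fix a non-empty finite set $Y\subset\PP^1$ containing the zeros of $y$. Let
  $\hat\ZZ$, $\hat Z$, $\hat B$ be the formal completions at the given points. We
  regard them as functors on local Artin $\bar k$-algebras $R$ with residue field
  $\bar k$.

  \emph{Step 1.} We trivialize the equation near each $v\in Y$. Let $\pi$ be a
  uniformizer at $v$, and let $(\Lambda,\mm)$ be the ring of $\hat B$. By lemma
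  \ref{normal-form} there are coordinates over $\Lambda[[\pi]]$ in which
  $y=(y_0,0,0,0)$ and the equation is
  \[ x_0x_2=ax_1^2+bx_1z+(c+u')z^2, \]
  with $a,b,c\in\bar k[[\pi]]$ and $u'\in\mm[[\pi]]$. We want to remove $u'$.

  If $a$ divides $b$, we complete the square and may assume that $b=0$. If then
  $c$ is a unit, we rescale all $x_i$ by $\sqrt{1+u'/c}$. If not, then $c$ is a
  uniformizer and $a$ is a unit, which we may take to be 1. In this case we use
  the continuous $\Lambda$-automorphism of $\Lambda[[\pi]]$ that sends $c$ to
  $c+u'$. If $a$ does not divide $b$, then $a$ has order one and $b$ is a unit.
  By Hensel's lemma a substitution $x_1\mapsto x_1+\xi z$ achieves $c=0$. A
  second one with $\xi\in\mm[[\pi]]$ removes $u'$ and replaces $b$ by $b+2a\xi$.
  We restore $b$ by rescaling all $x_i$ by $1+2a\xi/b$.

  In all cases we obtain, functorially for every point of $\hat B(R)$, a
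  bijection $\iota_v$ from the solutions over $R[[\pi]]$ of the undeformed
  equation with $z\in R$ to those of the deformed equation. It is $R$-linear in
  the coordinates, preserves $z$, and is the identity for the constant point of
  $\hat B(R)$.

  \emph{Step 2.} The undeformed equation has the symmetries
  \begin{align*}
    (x_0,x_1,x_2)&\mapsto\big((1+\mu)x_0,\;x_1,\;(1+\mu)^{-1}x_2\big),\\
    (x_0,x_1,x_2)&\mapsto\big(x_0,\;x_1+\theta x_0,\;
       x_2+\theta(2ax_1+bz)+a\theta^2x_0\big)
  \end{align*}
  for $\mu,\theta\in\mm_R[[\pi]]$. Let $\gamma(\mu,\theta)$ be their composite.
  To first order it moves $y$ by $(\mu y_0,\theta y_0,0)$, and these vectors make
  up exactly the completion of $M^\perp(-H)$ at $v$.

  Let $\mathcal I(R)$ be the set of all tuples consisting of $s\in\hat\ZZ(R)$,
  $s'\in\hat Z(R)$, and parameters $(\mu_v,\theta_v)_{v\in Y}$ such that
  \[ s=\iota_v\,\gamma(\mu_v,\theta_v)\,s' \]
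  over $R[[\pi]]$ for all $v\in Y$. Here $\iota_v$ is formed with the image of
  $s$ in $\hat B(R)$. Note that $z(s)=z(s')$, and that $\mathcal I$ commutes with
  fiber products of rings along surjections.

  \emph{Step 3.} We claim that the projections from $\mathcal I$ to
  $\hat Z\times\hat B$ and to $\hat\ZZ$ are formally smooth. Let $R'\to R$ be a
  surjection whose kernel $I$ is killed by $\mm_{R'}$. Suppose that we are given
  an element of $\mathcal I(R)$ and a lift to $R'$ of its image in
  $\hat Z\times\hat B$. Lifting the $\mu_v$ and $\theta_v$ arbitrarily, we get
  solutions $s_v$ over $R'[[\pi]]$ that lift $s$, all with the same value of $z$.
  On the affine curve $\PP^1\setminus Y$ the differential
  $\langle y,\cdot\,\rangle$ of $F$ maps the kernel of $z$ onto $L$. So on this
  curve $s$ lifts to a solution $s^\circ$ with the same value of $z$ as well.

  The differences $s^\circ-s_v$ are Laurent series with values in
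  $I\otimes M^\perp$. We are free to change $s^\circ$ by any section of
  $I\otimes M^\perp$ on $\PP^1\setminus Y$. By changing $\mu_v$ and $\theta_v$ we
  can also change $s_v$ by any power series with values in
  $I\otimes M^\perp(-H)$. So the obstruction to making all differences zero lies
  in $I\otimes H^1(M^\perp(-H))$, which vanishes by (\ref{unobstructed}). After
  these changes $s^\circ$ has no poles, and we have found the required element of
  $\mathcal I(R')$. For the other projection we argue in the same way, using the
  inverses of $\iota_v$ and $\gamma$.

  \emph{Step 4.} Both $\hat\ZZ$ and $\hat Z\times\hat B$ contain $\hat Z$ as the
  fiber over $\beta$. Over this fiber the two projections have the section given
  by $s=s'$ and $\mu_v=\theta_v=0$. By step 3 it extends to a section of each
  projection: at each order we glue the part already constructed to the given
  section over $\hat Z$, and then lift. So we get morphisms
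  $\hat\ZZ\to\hat Z\times\hat B$ and $\hat Z\times\hat B\to\hat\ZZ$ over $\hat B$
  that preserve $z$ and restrict to the identity on $\hat Z$. Their two
  composites are endomorphisms of complete noetherian local $\Lambda$-algebras
  that are the identity modulo $\mm$. Hence they are surjective, and therefore
  bijective.

  Thus the complete local rings of $\ZZ$ and $Z\times B$ are isomorphic over
  $B\times\Aff^1$, where the second map is $z$. By Artin approximation, two
  schemes of finite type over a variety whose complete local rings are isomorphic
  over this variety have a common \'etale neighborhood over it (\cite{Ar}
  corollary 2.6).
\end{proof}

The second lemma is the usual orthogonality relation for trace functions, in the
form needed for theorem \ref{count}.

\begin{lemma}\label{weights}
  Let $U$ be a smooth geometrically connected variety over $k$. Let
  $\mathcal F=\sum m_i\mathcal L_i$, where the $m_i$ are non-zero integers and
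  the $\mathcal L_i$ are distinct irreducible mixed lisse sheaves on $U$. Assume
  that the trace function of $\mathcal F$ on $U(k')$ has mean square $O(q'^{\,w})$
  as $k'$ runs over the finite extensions of $k$. Then all $\mathcal L_i$ are
  pure of weight at most $w$.
\end{lemma}

\begin{proof}
  The $\mathcal L_i$ are pure by \cite{De} th\'eor\`eme 3.4.1. Let $w_0$ be the
  largest weight that occurs. The sheaves of smaller weight contribute
  $O(q'^{\,(w_0-1)/2})$ to each value of the trace function. If $\mathcal L_j$
  has weight $w_0$, then the complex conjugate of its trace function is
  $q'^{\,w_0}$ times that of $\mathcal L_j^\vee$. So by the trace formula and
  Deligne's bounds the mean square over the extension of degree $r$, divided by
  $q'^{\,w_0}$, is
  \[ \sum_{i,j}m_im_j\operatorname{tr}(\Fr^r\mid W_{ij})+O(q^{-r/2}). \]
  Here $i$ and $j$ run over the sheaves of weight $w_0$, and $W_{ij}$ is the
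  space of coinvariants of the geometric fundamental group in
  $\mathcal L_i\otimes\mathcal L_j^\vee$. The eigenvalues of $\Fr$ on $W_{ij}$
  have absolute value 1. A tensor product of irreducible representations in
  characteristic zero is semisimple, so by Schur's lemma the eigenvalue 1 occurs
  once if $i=j$, and not at all otherwise. Hence the averages of the above
  expression over $r=1,\dots,r_0$ tend to $\sum m_i^2>0$ as $r_0\to\infty$. This
  is only possible if $w_0\le w$.
\end{proof}

\end{document}
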